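\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\den}{\mathrm{den}}
\newcommand{\av}{\mathrm{av}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}

\begin{document}

\title{Bounding the change in the mean subtree order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{density} of a connected graph is the mean order of its subtrees divided by its own order. Cameron and Mol asked for sharp bounds on the change in density caused by adding an edge, and suspected that the answer is $-\tfrac13$ and $\tfrac16$. We solve this problem: the change always lies strictly between $-\tfrac13$ and $\tfrac12$, and both constants are best possible. When $k\geq 2$ edges are added, the sharp bounds are $-\tfrac13$ and $\tfrac23$. The lower bound comes from a tool that we call the \emph{Local--Global Lemma}, which extends an inequality of Jamison from trees to all connected graphs, with a sharp error term. We also show that contracting an edge can increase the mean subtree order, and that the mean subtree order can be less than the mean order of a connected vertex set, in both cases by a linear amount. This disproves a conjecture, and answers a question, of Cambie, Jooken and Wagner.
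\end{abstract}

\section{Introduction}

Jamison \cite{j1,j2} was the first to investigate the average number of vertices in a subtree of a tree. Chin, Gordon, MacPhee and Vincent \cite{cgmv} carried the subject over to arbitrary graphs. We write $M_G$ for the mean order of the (not necessarily induced) subtrees of a graph $G$, and $\den(G)=M_G/|V(G)|$ for the \emph{density} of $G$. The extreme values are now known: among connected graphs of a given order, $M_G$ is least for the path \cite{cjw} and greatest for the complete graph \cite{cjw,cjlm}.

Much less is known about how $M_G$ responds to a small change in $G$. It was conjectured in \cite{cgmv} that adding an edge to a connected graph always increases the mean. Cameron and Mol \cite{cm} disproved this by showing that one new edge can lower the density by nearly $\tfrac13$. Examples with any prescribed number of new edges were given in \cite{ccht,cwl}, and in \cite{ccht} the density again drops by nearly $\tfrac13$. Cameron and Mol posed the problem of finding sharp bounds on $\den(G+e)-\den(G)$, and Cambie, Jooken and Wagner drew attention to it in early work towards \cite{cjw}. Cameron and Mol suspected that the extreme values are $-\tfrac13$ and $\tfrac16$, the latter coming from closing a path into a cycle. To our knowledge, the best general bounds so far are $\pm\tfrac23$, which hold because every density lies in $(\tfrac13,1]$. We prove that
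\[
-\tfrac13<\den(G+e)-\den(G)<\tfrac12
\]
for every connected graph $G$ and every new edge $e$, and that neither constant can be improved. So the suspected lower value is correct, while the true upper value is three times the suspected one.

Our starting point is the method behind the Gluing Lemma of Mol and Oellermann \cite{mo}, who used it to find trees of maximum mean subtree order. They cut a tree at a vertex and record only the number and the total order of the subtrees in the part that is cut off. The mean then becomes a quotient of two linear expressions, and Jamison's inequality between local and global means decides the direction in which it moves. We apply the same decomposition along the cut edges of a general graph. The obstacle is that Jamison's inequality is false in this setting \cite{cjw}, so we first determine how badly it can fail.

The article is organized as follows. Section~\ref{Background} contains notation, earlier results and some elementary counting. In Section~\ref{LocalGlobal} we prove the \emph{Local--Global Lemma}, and deduce that no set of new edges lowers the density by as much as $\tfrac13$. In Section~\ref{Increase} we prove that one new edge raises the density by less than $\tfrac12$. In Section~\ref{Extremal} we show that these bounds are sharp, and we solve the corresponding problem for every fixed number of new edges.

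Finally, in Section~\ref{Cycle}, we glue a small graph to a cycle at a vertex where Jamison's inequality is reversed. This settles two further problems from \cite{cjw}, one on edge contraction and one on connected vertex sets.

\section{Background and Preliminaries}\label{Background}

Graphs are finite and simple, and $|G|$ denotes the order of $G$. A \emph{subtree} of $G$ is a subgraph that is a tree; it has at least one vertex. Let $N_G$ be the number of subtrees of $G$. If $R$ is a vertex, an edge or a set of vertices, then $N_{G,R}$ and $M_{G,R}$ denote the number and the mean order of the subtrees that contain $R$. We call $M_{G,R}$ a \emph{local mean} and $M_G$ the \emph{global mean}.

A \emph{cut edge} is an edge that lies on no cycle. The components that remain when all cut edges are deleted are the \emph{$2$-edge-connected components}; some may be single vertices. For a connected graph $G$ with $b$ cut edges, put
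\[
\rho(G)=|G|-1-b.
\]
This is the largest size of an acyclic set of edges, each of which lies on a cycle of $G$. Hence $\rho$ vanishes on trees, and $\rho(G)\leq\rho(H)$ whenever $G$ is a connected subgraph of a connected graph $H$.

The first result below is due to Jamison \cite{j1,j2}. We do not assume it, but it is the model for Section~\ref{LocalGlobal}.

\begin{result}\label{Jamison}
If $T$ is a tree, then $M_T\leq M_{T,v}$ for every vertex $v$ of $T$, and $M_S\leq M_T$ for every subtree $S$ of $T$.
\end{result}

We will use a bound of Cambie, Jooken and Wagner \cite{cjw}, and a classical theorem of Robbins \cite{rob}.

\begin{result}\label{PathMin}
If $G$ is a connected graph of order $n$, then $M_G\geq\frac{n+2}{3}$, with equality if and only if $G$ is a path.
\end{result}

\begin{result}\label{Robbins}
Every connected graph with no cut edge has a strongly connected orientation.
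\end{result}

To \emph{glue} a rooted graph $Q$ to a vertex $v$ of another graph is to identify the root of $Q$ with $v$. We use the gluing computation of \cite{mo} in the following form. Suppose that $H$ is obtained from a graph $K$ by gluing a connected graph $Q_v$ to each vertex $v$ of $K$. Let $w_v=N_{Q_v,v}$, which we call the \emph{weight} of $Q_v$, and let $m_v=M_{Q_v,v}$. A subtree of $H$ that meets $K$ does so in a subtree $X$ of $K$, and it is completed by independent choices in the graphs $Q_v$ with $v\in V(X)$. So the subtrees of $H$ that meet $K$ exactly in $X$ have
\begin{equation}\label{Glue}
\text{number}\quad w(X)=\prod_{v\in V(X)}w_v\qquad\text{and mean order}\quad\sum_{v\in V(X)}m_v.
\end{equation}
Next, suppose that $Q$ is obtained from disjoint connected graphs $B_j$ by joining a new root $v$ to one vertex $x_j$ of each. With $\beta_j=N_{B_j,x_j}$, a subtree containing $v$ has $1+\beta_j$ options in $B_j$, one of which is empty. Thus
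\begin{equation}\label{Branch}
M_{Q,v}=1+\sum_j\frac{\beta_j}{1+\beta_j}\,M_{B_j,x_j}.
\end{equation}

Several of our arguments enlarge a subtree along a path. Counting by such enlargements is an idea used by Haslegrave \cite{has1} and Vince \cite{vince} for connected vertex sets, and in \cite{cjw} for subtrees.

\begin{definition}
Let $T$ be a subtree of $G$ and let $y$ be a vertex outside $T$. An \emph{extension} of $T$ to $y$ is a path $P$ that begins in $T$, ends at $y$, and has no other vertex in $T$. The edge of $P$ that meets $T$ is its \emph{first edge}.
\end{definition}

Observe that $T\cup P$ is a subtree. Moreover, $T$ and $P$ can be recovered from $T\cup P$ if we know the first edge and the side of it on which $y$ lies.

\begin{lemma}\label{Basic}
Let $G$ be a connected graph of order $n$, and let $x$ and $x'$ be vertices of $G$, possibly equal.
\begin{enumerate}
\item $N_{G,x}\geq n$ and $N_G\geq\binom{n+1}{2}$.
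\item $M_{G,x}\leq\frac12(N_{G,x}+1)$.
\item $N_G\leq nN_{G,x'}$ and $N_{G,x}\leq nN_{G,\{x,x'\}}$.
\item If $Z$ is a connected subgraph of $G$ containing $x$, then $N_{Z,x}/|Z|\leq N_{G,x}/n$.
\item $N_{G,x}+N_{G,x'}\leq n\left(N_{G,\{x,x'\}}+1\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $1,\dots,n$ is the order of a subtree containing $x$. So $N_{G,x}\geq n$, and the $i$th smallest such subtree has order at most $i$, which gives (2). A spanning tree contains $\binom{n+1}{2}$ paths, counting single vertices, which completes (1).

For (3), add to each subtree avoiding $x'$ one extension to $x'$, and leave the other subtrees unchanged. A subtree $Y$ containing $x'$ arises from itself, and at most once more for each of its edges. So it arises at most $n$ times. Both inequalities follow, as no subtree loses the vertex $x$.

For (4), build $G$ from $Z$ by attaching leaves one at a time, and then adding the remaining edges. If $Z'$ is obtained from $Z$ by attaching a leaf at $z$, then (3) gives
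\[
N_{Z',x}=N_{Z,x}+N_{Z,\{x,z\}}\geq\tfrac{|Z|+1}{|Z|}\,N_{Z,x}.
\]
So the ratio in (4) does not decrease at such a step. Nor does it decrease when an edge is added.

For (5), fix an $x$--$x'$ path $P$. Extend each subtree containing $x$ but not $x'$ along $P$ to $x'$, starting from the last vertex of $P$ that it contains. Treat the subtrees containing $x'$ but not $x$ symmetrically. A subtree $Y$ containing both vertices is counted twice on the left of (5), and it also arises from at most one extension for each first edge and direction. If some edge of $Y$ occurs as a first edge in both directions, then $Y$ is the union of an initial and a final segment of $P$, so $Y=P$. If $Y\neq P$, then $Y$ also has an edge outside $P$, which is never a first edge. Hence each $Y\neq P$ accounts for at most $2+(|Y|-2)\leq n$ on the left of (5), while $P$ accounts for at most $2|P|\leq 2n$.
\end{proof}

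\section{The Local--Global Lemma}\label{LocalGlobal}

In this section we show that Result~\ref{Jamison} holds in every connected graph $H$, up to an error of $\rho(H)/3$. The whole error arises inside the $2$-edge-connected components, so we begin there. The point is that a missing vertex can be reached in two ways.

\begin{lemma}\label{TwoWays}
Let $K$ be a connected graph with no cut edge, let $R$ be a vertex or an edge of $K$, and let $w_v\geq1$ for each $v\in V(K)$. Choose a subtree $X$ containing $R$ at random, with probability proportional to $w(X)=\prod_{v\in V(X)}w_v$. If $q_v$ is the probability that $v\notin V(X)$, then
\[
\sum_{v\in V(K)}(2w_v+1)\,q_v\leq|K|-1.
\]
\end{lemma}

\begin{proof}
Fix a vertex $r$ of $R$, and give $K$ a strongly connected orientation (Result~\ref{Robbins}). For $v\neq r$, let $f_1(v)$ be the first edge of a shortest directed path from $v$ to $r$, and let $f_2(v)$ be the last edge of a shortest directed path from $r$ to $v$. One of these is directed out of $v$ and the other into $v$, so $f_1(v)\neq f_2(v)$. For either $i\in\{1,2\}$, repeatedly moving from the current vertex $z$ along $f_i(z)$ leads to $r$ without repeating a vertex.

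Take a triple $(X,v,i)$, where $X$ is a subtree containing $R$, $v\notin V(X)$, and $i\in\{1,2\}$. Move from $v$ along the edges given by $f_i$ until $X$ is first reached. Let $X'$ be the union of $X$ and this path, and let $v'$ be the last vertex visited outside $X$. Then $v'\neq r$ and $w(X')\geq w_v\,w(X)$.

The pair $(X',v')$ determines the triple. Indeed, root $X'$ at $r$. The edge from $v'$ to its parent is $f_i(v')$, which identifies $i$. The vertex $v'$ and its descendants form the added path, which identifies $v$ and $X$. Summing over all triples and dividing by the total weight, we obtain
\[
2\sum_{v\neq r}w_vq_v\leq\sum_{v'\neq r}(1-q_{v'}).
\]
Since $q_r=0$, this is the required inequality.
\end{proof}

\begin{lemma}[Local--Global Lemma]
Let $H$ be a connected graph, let $R$ be a vertex of $H$ or an edge on a cycle of $H$, and let $r$ be a vertex of $R$. Then every connected subgraph $G$ of $H$ satisfies
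\[
M_G\leq M_{H,R}+\tfrac13\rho(H).
\]
If $G$ contains $r$, then the same upper bound holds for $M_{G,r}$.
\end{lemma}

\begin{proof}
We use induction on $|H|$. Let $K$ be the $2$-edge-connected component of $H$ containing $R$. Let $v_jx_j$, for $1\leq j\leq k$, be the cut edges that meet $K$, where $v_j\in V(K)$. We allow $k=0$, and this covers the base case. Let $H_j$ be the component of $H-v_jx_j$ containing $x_j$, and put
\[
\beta_j=N_{H_j,x_j},\qquad\mu_j=M_{H_j,x_j},\qquad\rho_j=\rho(H_j).
\]
Counting vertices and cut edges gives $\rho(H)=|K|-1+\sum_j\rho_j$.

Let $Q_v$ be the component of $H-E(K)$ containing the vertex $v$ of $K$, and define $w_v$ and $m_v$ as in \eqref{Glue}. By \eqref{Branch}, the sum of the $m_v$ is
\[
U=|K|+\sum_j\frac{\beta_j}{1+\beta_j}\,\mu_j.
\]
By Lemma~\ref{Basic}(2) and the fact that $w_v\geq1$, we have $m_v\leq\frac{w_v+1}{2}\leq\frac{2w_v+1}{3}$. So \eqref{Glue} and Lemma~\ref{TwoWays} give
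\[
M_{H,R}=\sum_{v\in V(K)}(1-q_v)m_v\geq U-\tfrac13(|K|-1).
\]
It therefore suffices to bound $M_G$ and $M_{G,r}$ by $U'=U+\frac13\sum_j\rho_j$.

Let $G_j=G\cap H_j$. Since $G$ is connected and $v_jx_j$ is a cut edge of $H$, each $G_j$ is empty or connected. The induction hypothesis shows that $M_{G_j}\leq\mu_j+\rho_j/3$ if $G_j$ is nonempty, and that $M_{G_j,x_j}\leq\mu_j+\rho_j/3$ if $G_j$ contains $x_j$. We split the subtrees of $G$ into classes of two kinds.
\begin{itemize}
\item The subtrees that lie in a fixed $G_j$. Since $\mu_j\leq|H_j|\leq\beta_j$, their mean order is at most
\[
\mu_j+\tfrac13\rho_j\leq1+\frac{\beta_j}{1+\beta_j}\,\mu_j+\tfrac13\rho_j\leq U'.
\]
\item The subtrees that meet $K$ in a fixed subtree $X$. Let $J$ be the set of $j$ with $v_j\in V(X)$ and $v_jx_j\in E(G)$. For $j\in J$, let $\gamma_j=N_{G_j,x_j}$, so that $\gamma_j\leq\beta_j$. By \eqref{Glue} and \eqref{Branch}, the mean order of this class is
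\[
|X|+\sum_{j\in J}\frac{\gamma_j}{1+\gamma_j}\,M_{G_j,x_j}\leq|K|+\sum_{j}\frac{\beta_j}{1+\beta_j}\left(\mu_j+\tfrac13\rho_j\right)\leq U'.
\]
\end{itemize}
Both $M_G$ and $M_{G,r}$ are weighted averages of the mean orders of such classes, so both are at most $U'$.
\end{proof}

Taking $G=H$ gives $M_H\leq M_{H,v}+\rho(H)/3$ for every vertex $v$, which for trees is the first part of Result~\ref{Jamison}. The second part extends in the same way.

\begin{theorem}\label{Monotone}
If $G$ is a connected subgraph of a connected graph $H$, then
\[
M_H\geq M_G-\tfrac13\rho(H).
\]
\end{theorem}

\begin{proof}
Choose connected graphs $G=H_0\subset H_1\subset\dots\subset H_t=H$, each obtained from the previous one by attaching a leaf or by joining two existing vertices. Let $R_i$ be the leaf or the edge added in step $i$; in the latter case $R_i$ lies on a cycle of $H_i$. The subtrees of $H_i$ that do not lie in $H_{i-1}$ are exactly those that contain $R_i$. Hence $M_H$ is a weighted average of $M_G$ and the local means $M_{H_i,R_i}$. By the Local--Global Lemma,
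\[
M_{H_i,R_i}\geq M_G-\tfrac13\rho(H_i)\geq M_G-\tfrac13\rho(H).\qedhere
\]
\end{proof}

\begin{corollary}\label{Decrease}
If $H$ is obtained by adding any number of edges to a connected graph $G$ of order $n$, then $M_H-M_G\geq-\frac{n-1}{3}$. \hfill\qed
\end{corollary}

\section{An upper bound on the increase due to one edge}\label{Increase}

A new edge could raise the density by $\tfrac12$ only if the original density were at most $\tfrac12$. We first show that a density below $\tfrac12$ must be caused by cut edges. We then show that the same cut edges force the subtrees through the new edge to miss many vertices.

\begin{definition}
For a cut edge $b$ of a connected graph $G$, let $s(b)$ be the product of the orders of the two components of $G-b$. Let $W_G$ be the sum of $s(b)$ over all cut edges $b$ of $G$.
\end{definition}

When $G$ is a tree, $W_G$ is its Wiener index. The next bound holds with equality for paths.

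\begin{lemma}\label{Wiener}
If $G$ is a connected graph of order $n$, then
\[
M_G\geq\frac{n+1}{2}-\frac{W_G}{2N_G}.
\]
\end{lemma}

\begin{proof}
Fix a spanning tree $S$ of $G$. For each subtree $T$ and each vertex $y$ outside $T$, we distribute one unit of charge among the extensions of $T$ to $y$. Choose an extension $P$ that lies in $S$, and let $f$ be its first edge.
\begin{itemize}
\item If $f$ is a cut edge of $G$, then give $P$ charge $1$.
\item Otherwise $G-f$ is connected, so it contains a second extension $P'$ of $T$ to $y$. Give $P$ and $P'$ charge $\tfrac12$ each.
\end{itemize}
In the second case, the first edge of $P'$ is not a cut edge either. For if it were, then it would separate $T$ from $y$ and have an end in $T$, so it would be the first edge of every extension, including $P$.

Now move the charge of each extension $P$ of $T$ to the pair consisting of the subtree $T\cup P$ and the first edge of $P$. Consider a pair $(Y,f)$, where $Y$ is a subtree and $f\in E(Y)$. It receives charge at most twice, once for each side of $f$. If $f$ is not a cut edge of $G$, then it receives at most $\tfrac12+\tfrac12$. If $f$ is a cut edge, then it receives at most $1$, unless both sides contribute. In that event it receives $2$, and each side together with $f$ is a path in $S$ beginning with $f$. Thus $Y$ is a path in $S$ through $f$, and there are exactly $s(f)$ such paths. Comparing the total charge before and after the move, we find
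\[
\sum_T(n-|T|)\leq\sum_Y(|Y|-1)+W_G.
\]
That is, $N_G(n-M_G)\leq N_G(M_G-1)+W_G$.
\end{proof}

Let $u$ and $v$ be distinct vertices of $G$. Let $\mathcal{F}$ be the family of forests in $G$ that have exactly two components, one containing $u$ and the other containing $v$. These forests need not be spanning.

\begin{lemma}\label{Loss}
Let $G$ be a connected graph of order $n$, and let $\lambda$ be the mean of $n-|F|$ over all $F\in\mathcal{F}$. Then
\[
W_G\leq\left(2\lambda+\tfrac12\right)N_G.
\]
\end{lemma}

\begin{proof}
The product $|\mathcal{F}|\,W_G$ is the sum of $s(b)$ over all pairs $(F,b)$, where $F\in\mathcal{F}$ and $b$ is a cut edge of $G$. Write it as $\Sigma_0+\Sigma_1$, where $\Sigma_0$ is the contribution of the pairs with $b\notin E(F)$.

Adding all cut edges of $G$ to $F$ creates no cycle, and $F$ has $|F|-2$ edges. So at most $n-|F|+1$ cut edges lie outside $F$. By Lemma~\ref{Basic}(1), each has $s(b)\leq n^2/4\leq N_G/2$. Hence
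\begin{equation}\label{Sigma0}
\Sigma_0\leq\tfrac12(\lambda+1)\,|\mathcal{F}|\,N_G.
\end{equation}

Now let $b\in E(F)$. Let $X$ be the component of $F-b$ that contains neither $u$ nor $v$, and let $F'=F-V(X)$, which belongs to $\mathcal{F}$. Then $X$ is a subtree of some component $Z$ of $G-V(F')$. The edge $b$ joins $F'$ to $Z$, and its end $x_b$ in $Z$ lies in $X$. Since $F'$, $b$ and $X$ determine $F$, we have
\[
\Sigma_1\leq\sum_{F'\in\mathcal{F}}\ \sum_Z\sigma(F',Z),\qquad\text{where}\quad\sigma(F',Z)=\sum_b s(b)\,N_{Z,x_b}.
\]
Here $Z$ runs over the components of $G-V(F')$, and $b$ runs over the cut edges of $G$ that join $F'$ to $Z$. We claim that
\begin{equation}\label{Hole}
\sigma(F',Z)\leq\tfrac32\,|Z|\,N_G.
\end{equation}
Any two edges between $Z$ and the same component of $F'$ lie on a common cycle. So a cut edge joining $Z$ to a component of $F'$ is the only edge between them, and the sum $\sigma(F',Z)$ has at most two terms. If it has none, then \eqref{Hole} is trivial.

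\medskip
\noindent\textbf{Case 1:} There is one term, given by the edge $b$.

Let $A$ and $B$ be the components of $G-b$, where $x=x_b$ lies in $B$. Then $Z$ is a connected subgraph of $B$. By Lemma~\ref{Basic}(1), at least $|A|\,N_{B,x}$ subtrees of $G$ contain $b$. So Lemma~\ref{Basic}(4) gives
\[
\sigma(F',Z)=|A|\,|B|\,N_{Z,x}\leq|A|\,|Z|\,N_{B,x}\leq|Z|\,N_G.
\]

\noindent\textbf{Case 2:} There are two terms, given by the edges $b$ and $b'$.

These are now the only edges leaving $Z$, so $G-b-b'$ has three components, one of which is $Z$. Let $a$ and $a'$ be the orders of the other components that meet $b$ and $b'$, respectively. Put
\[
g=|Z|,\qquad\xi=N_{Z,x_b},\qquad\xi'=N_{Z,x_{b'}},\qquad\theta=N_{Z,\{x_b,x_{b'}\}}.
\]
Counting the subtrees that contain only $b$, only $b'$, or both of these edges, we see that $N_G\geq a\xi+a'\xi'+aa'\theta$. By Lemma~\ref{Basic}(5), we also have $\xi+\xi'\leq g(\theta+1)$. Therefore
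\begin{align*}
\sigma(F',Z)&=a(g+a')\xi+a'(g+a)\xi'\\
&=g(a\xi+a'\xi')+aa'(\xi+\xi')\\
&\leq g(a\xi+a'\xi'+aa'\theta)+gaa'\\
&\leq gN_G+gaa'.
\end{align*}
As $aa'\leq n^2/4\leq N_G/2$, this proves \eqref{Hole}.

\medskip
For a fixed $F'$, the orders of the components $Z$ sum to $n-|F'|$. So \eqref{Hole} gives $\Sigma_1\leq\frac32\lambda\,|\mathcal{F}|\,N_G$. Adding \eqref{Sigma0} completes the proof.
\end{proof}

\begin{theorem}\label{OneEdge}
Let $G$ be a connected graph of order $n$, and let $e$ be a new edge joining two nonadjacent vertices of $G$. Then
\[
-\frac{n-1}{3}\leq M_{G+e}-M_G<\frac{2n-1}{4}.
\]
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{Decrease}. For the upper bound, let $e=uv$. Deleting $e$ is a bijection from the subtrees of $G+e$ that contain $e$ to the forests in $\mathcal{F}$. Thus $M_{G+e,e}=n-\lambda$, with $\lambda$ as in Lemma~\ref{Loss}. By Lemmas~\ref{Wiener} and~\ref{Loss},
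\[
M_G\geq\frac{n+1}{2}-\lambda-\frac14=M_{G+e,e}-\frac{2n-1}{4}.
\]
Finally, $M_{G+e}$ is a weighted average of $M_G$ and $M_{G+e,e}$, in which both weights are positive.
\end{proof}

\section{Extremal batons and brooms}\label{Extremal}

A \emph{baton} is a path with equally many leaves attached at its two ends, and a \emph{broom} is a path with leaves attached at one end. Jamison \cite{j1} showed that batons can have density close to $1$, and Mol and Oellermann \cite{mo} showed that a logarithmic number of leaves suffices. Brooms, on the other hand, are familiar from the comparison of local and global means; see \cite{ww}. We will see that one edge can make a broom behave like a baton.

Let $A$ and $B$ be connected graphs with roots $x$ and $y$, and with weights $\alpha=N_{A,x}$ and $\beta=N_{B,y}$. Let $D_n(A,B)$ be the graph of order $n$ obtained by gluing $A$ and $B$ to the two ends of a path. In the next lemma, $A$ and $B$ vary with $n$, and $n\to\infty$. The last limit is essentially the computation of Cameron and Mol \cite{cm}.

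\begin{lemma}\label{Ends}
Suppose that $|A|+|B|=\mathrm{o}(n)$ and $\alpha/n\to\infty$, and let $D=D_n(A,B)$.
\begin{enumerate}
\item If $\beta/n\to0$, then $\den(D)\to\frac12$.
\item If $\beta/n\to\infty$, then $\den(D)\to1$ and $\den(D+xy)\to\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=n-\mathrm{o}(n)$ be the number of internal vertices of the path. The subtrees of $D$ fall into four groups:
\begin{itemize}
\item There are $\alpha\beta$ that contain both $x$ and $y$. Each has order $n-\mathrm{o}(n)$.
\item There are $\alpha(\ell+1)$ that contain $x$ but not $y$. Their mean order is $\ell/2+\mathrm{o}(n)$.
\item There are $\beta(\ell+1)$ that contain $y$ but not $x$.
\item By Lemma~\ref{Basic}(3), there are at most $|A|\alpha+|B|\beta+n^2$ that contain neither.
\end{itemize}
In (1), all but a vanishing proportion of the subtrees belong to the second group. In (2), the same is true of the first group. This gives both limits for $\den(D)$, and it shows that $N_D\sim\alpha\beta$ in (2).

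A subtree of $D+xy$ that contains the edge $xy$ has $i$ internal vertices of the path hanging from $x$ and $j$ hanging from $y$, where $i+j\leq\ell$. There are $\alpha\beta\binom{\ell+2}{2}$ such subtrees, so in (2) the subtrees of $D$ are negligible by comparison. By the symmetry among $i$, $j$ and $\ell-i-j$, the mean of $i+j$ is $2\ell/3$. Hence $\den(D+xy)\to\frac23$.
\end{proof}

We can now give the complete solution to the problem of Cameron and Mol, which is the case $k=1$ below. The examples for the lower bound are of the kind found in \cite{cm,ccht}.

\begin{theorem}\label{Main}
Fix $k\geq1$. If $H$ is obtained by adding $k$ new edges to a connected graph $G$, then
\[
-\tfrac13<\den(H)-\den(G)<
\begin{cases}
\frac12&\text{if }k=1,\\[2pt]
\frac23&\text{if }k\geq2.
\end{cases}
\]
For every $k$, both bounds are best possible, even when $G$ is required to be a tree.
\end{theorem}

\begin{proof}
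The lower bound follows from Corollary~\ref{Decrease}. The upper bound follows from Theorem~\ref{OneEdge} when $k=1$, and from Result~\ref{PathMin} when $k\geq2$.

For sharpness, let $n$ be large and let $t=\lceil n^{2/3}\rceil$. We use three rooted graphs of order $t+1$: the star $S$ rooted at its centre, the path $P$ rooted at an end, and the cycle $C$ obtained by joining the ends of $P$. Their weights are $2^t$, $t+1$ and $\binom{t+2}{2}$, respectively. After division by $n$, the weight of $P$ tends to $0$, while the other two tend to infinity. Adding edges to a rooted graph does not decrease its weight. So Lemma~\ref{Ends} applies to each of the following pairs.

For the lower bound, let $G$ be the baton $D_n(S,S)$. Let $H=D_n(S',S)+xy$, where $S'$ is obtained by adding $k-1$ edges to $S$. Then $\den(G)\to1$ and $\den(H)\to\frac23$.

For the upper bound with $k=1$, let $G$ be the broom $D_n(S,P)$, and let $H=D_n(S,C)$. Then $\den(G)\to\frac12$ and $\den(H)\to1$.

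For the upper bound with $k\geq2$, let $G=D_n(P,P)$, which is a path. Let $H=D_n(C',C)$, where $C'$ is obtained by adding $k-2$ chords to $C$. Then $\den(G)\to\frac13$ by Result~\ref{PathMin}, and $\den(H)\to1$.
\end{proof}

The first pair also shows that the coefficient $\tfrac13$ is best possible in Theorem~\ref{Monotone}, and hence in the Local--Global Lemma.

\section{Gluing to a cycle}\label{Cycle}

Jamison \cite{j2} conjectured that contracting an edge of a tree lowers the mean subtree order by at least $\tfrac13$. This was proved for pendant edges by Luo, Xu, Wagner and Wang \cite{lxww}, and in general by Wang \cite{wang}. Cambie, Jooken and Wagner \cite{cjw} conjectured that it remains true for all connected graphs. Following remarks of Haslegrave \cite{has1,has2}, they also asked whether $M_G\geq\av(G)$ for every connected graph $G$. Here $\av(G)$ is the mean size of a nonempty vertex set that induces a connected subgraph.

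We refute both statements with one construction. It begins with a baton closed into a cycle, as do examples in \cite{cm,cjw}. The new feature is a vertex $z$ at which gluing a heavier graph gives a smaller mean.

\begin{definition}
Let $Q$ be a connected rooted graph and let $m\geq1$. Take a cycle of order $8m+3$ with three marked vertices $x$, $y$ and $z$. The arc between $x$ and $y$ has $6m$ internal vertices, and each of the other two arcs has $m$. Attach $\lceil\sqrt m\,\rceil$ leaves to each of $x$ and $y$, and glue $Q$ to $z$. Denote the resulting graph by $L_m(Q)$.
\end{definition}

\begin{lemma}\label{Limit}
Fix $Q$. Let $w$ be the number of subtrees of $Q$ that contain its root, and let $w'$ be the number of connected vertex sets of $Q$ that contain its root. Then, as $m\to\infty$,
\[
\den(L_m(Q))\to d(w)\qquad\text{and}\qquad\frac{\av(L_m(Q))}{|L_m(Q)|}\to d(w'),
\]
where
\[
d(w)=\frac{347}{456}+\frac{13}{114(19w+1)}.
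\]
\end{lemma}

\begin{proof}
Let $t=\lceil\sqrt m\,\rceil$. By \eqref{Glue}, only $\mathrm{O}(m^22^t)$ subtrees miss $x$ or $y$, and only $\mathrm{O}(m4^t)$ contain every vertex of the cycle. Both numbers are $\mathrm{o}(m^24^t)$. In every other subtree, the missing vertices of the cycle form a nonempty path that avoids $x$ and $y$. We call this path the \emph{gap}. There are three types of gap:
\begin{itemize}
\item Those in the long arc. There are $\binom{6m+1}{2}\sim18m^2$ of them, of mean order $\frac{6m+2}{3}$, and each belongs to $w4^t$ subtrees.
\item Those in a short arc that avoid $z$. There are $2\binom{m+1}{2}\sim m^2$ of them, of mean order $\frac{m+2}{3}$, and each belongs to $w4^t$ subtrees.
\item Those that contain $z$. There are $(m+1)^2$ of them, of mean order $m+1$, and each belongs to $4^t$ subtrees.
\end{itemize}
So the mean order of the gap is asymptotic to
\[
\frac{36w+\frac13w+1}{19w+1}\,m=\frac{109w+3}{3(19w+1)}\,m.
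\]
The graph has order $8m+\mathrm{o}(m)$, and only $\mathrm{o}(m)$ of its vertices lie off the cycle. Hence its density tends to
\[
1-\frac{109w+3}{24(19w+1)}=d(w).
\]
The same count applies to connected vertex sets, with $w'$ in place of $w$.
\end{proof}

The function $d$ is strictly decreasing. The reason is that a gap through $z$ is shorter, on average, than the other gaps, so the local mean at $z$ is below the global mean.

\begin{theorem}\label{Counter}
Let $m\to\infty$, and in each part let $n=|G|$.
\begin{enumerate}
\item If $G=L_m(K_2)$ and $e$ is the pendant edge at $z$, then
\[
M_{G/e}-M_G=\left(\tfrac{1}{360}+\mathrm{o}(1)\right)n.
\]
\item If $G=L_m(K_3)$, then
\[
\av(G)-M_G=\left(\tfrac{13}{26565}+\mathrm{o}(1)\right)n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), we have $G/e=L_m(K_1)$. The weights of $K_1$ and $K_2$ are $1$ and $2$, and $d(1)-d(2)=\frac1{360}$. In (2), the root of $K_3$ lies in $6$ subtrees and in $4$ connected vertex sets, and $d(4)-d(6)=\frac{13}{26565}$. Both statements now follow from Lemma~\ref{Limit}.
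\end{proof}

In particular, the contraction conjecture fails already for a pendant edge of a graph with a single cycle.

\section{Concluding remarks}

We have found the sharp bounds on the change in density caused by adding $k$ edges to a connected graph, for every $k$. The case $k=1$ solves the problem of Cameron and Mol. Along the way, we extended Jamison's local--global and monotonicity inequalities to all connected graphs $H$, with the error term $\rho(H)/3$. We also showed that neither the contraction inequality nor the inequality $M_G\geq\av(G)$ carries over from trees to all connected graphs.

Some questions remain. By Theorems~\ref{OneEdge} and~\ref{Main}, the largest decrease and the largest increase in $M_G$ due to one new edge are $n/3-\mathrm{o}(n)$ and $n/2-\mathrm{o}(n)$ for graphs of order $n$, but we have not determined the order of the error terms. The linear growth in Theorem~\ref{Counter} clearly cannot be exceeded. However, we made no attempt to optimize the two constants, and we do not know their best values.

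\end{document}
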